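# When annulus modifications preserve smooth sliceness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Park showed that surgery along an annulus in the complement of a slice disk produces, under a condition on fundamental groups, knots that are slice in a homotopy 4-ball. He showed that the ball is standard when the annulus is standard. We remove the condition on fundamental groups. We prove that the ball is standard for *every* annulus with Park's boundary link when the linking number is ±1, and when it is 0 and the number of twists is even. The same holds in every 4-manifold, and in that generality this list of cases is exact. We also obtain smooth sliceness for more general boundary links.

## 1. Introduction

Manifolds are smooth, compact and oriented, 4-manifolds are connected, and diffeomorphisms preserve orientation. We write $\nu$ for a tubular neighbourhood and $X^\circ$ for a closed 4-manifold $X$ minus an open ball. A knot is *H-slice in $X$* if it bounds a null-homologous smooth disk in $X^\circ$.

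### The construction

Let $A$ be a properly embedded annulus in a 4-manifold $M$, with a framing
$$\nu A=S^1\times[0,1]\times D^2$$
and coordinates $(x,y,z)$, where $x,z\in\mathbb C$. Orient the boundary circles $\eta_1,\eta_2$ of $A$ by $x$, and let the $z$-circle be the positive meridian of $\eta_1$. The *$n$-twist modification* is
$$M_n=\overline{M\setminus\nu A}\ \cup_{\psi^n}\ \nu A,\qquad \psi(x,y,z)=(xz,y,z)\quad(|z|=1).$$
A knot $K\subset\partial M\setminus\partial A$ becomes a knot $K_n\subset\partial M_n$. If $K$ bounds a disk disjoint from $A$, then $K_n$ bounds the same disk in $M_n$.

For $M=B^4$ we frame $A$ so that the $x$-circles on $\partial\nu A$ are null-homologous in $B^4\setminus A$. This gives both $\eta_i$ the framing $l=\operatorname{lk}(\eta_1,\eta_2)$, and $B^4_n$ is Park's modification [P]. Its boundary is obtained by $(l+\frac1n)$-surgery on $\eta_1$ and $(l-\frac1n)$-surgery on $\eta_2$.

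**Definition.** A framed annulus $A\subset M$ is an *$l$-annulus* if:

- $\eta_1$ and $-\eta_2$ also cobound an annulus $F$ in a 3-ball in $\partial M$, and $\operatorname{lk}(\eta_1,\eta_2)=l$;
- the core $J$ of $F$ is smoothly slice;
- $A$ and $F$ induce the same framing on $\eta_1\cup\eta_2$.

The last condition is automatic in $B^4$. When $J$ is unknotted, $\partial A$ is Park's link $L_l$. Nothing is assumed about how $A$ is knotted.

### Previous results

The construction originates with Cochran and Davis [CD]. Suppose that $K$ bounds a disk in $B^4\setminus A$ and that $\partial A=L_l$. Let $\mu$ and $c$ be the $z$-circle and the $x$-circle on $\partial\nu A$. Park proved the following.

- [P, Theorem 2.1]. If $c^n\mu$ and $\mu$ have the same normal closure in $\pi_1(B^4\setminus A)$, then $K_n$ is *exotically slice*: it bounds a smooth disk in a manifold homeomorphic to $B^4$.
- [P, Theorem 3.1]. If $A$ is isotopic to the pushed-in copy of $F$, then $K_n$ is smoothly slice.

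The other standardness results I know concern the special annuli that come from annulus presentations of knots. For $l=\pm1$, Abe and Tange [AT] treated annulus twists of ribbon knots; see also the trace diffeomorphisms of [AJOT]. Nakamura [Na] realized annulus twists as torus surgeries on knot traces. He used this to reprove that a family of homotopy spheres is standard, and to construct exotic elliptic surfaces. A statement about twisting slice links along a disk, related to the case $l=0$, is recorded as folklore in [Z, Proposition 4.4]. It is not used here.

### New results

**Theorem 1.** *Let $A$ be any $l$-annulus in any 4-manifold $M$, and let $n\in\mathbb Z$.*

*(a) If $l=\pm1$, or if $l=0$ and $n$ is even, then $M_n\cong M$.*

*(b) If $l=0$ and $n$ is odd, then $M_n$ is the Gluck twist of $M$ along the sphere obtained by capping $A$, in a collar of $\partial M$, with two parallel slice disks for $J$.*

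*(c) For all $l$ and $n$, we have $M_n\#Z\cong M\#Z$ whenever $Z$ contains an embedded sphere of square $l+1$ or $l-1$.*

*(d) Suppose that $M=B^4$ and that a meridian $\gamma$ of the solid torus $\nu F\subset S^3$ bounds an embedded disk in $B^4\setminus A$. Then $B^4_n\cong B^4$ whenever $n(l+1)$ is even.*

This gives the following strengthening of Park's main theorem.

**Corollary 2.** *Let $K$ bound a disk in $B^4$ disjoint from an $l$-annulus $A$, for example from any annulus with oriented boundary $L_l$.*

1. *$K_n$ is exotically slice for all $l$ and $n$, with no condition on $\pi_1$.*
2. *$K_n$ is smoothly slice in the standard $B^4$ if $l=\pm1$, or if $l=0$ and $n$ is even. It is also smoothly slice under the hypotheses of Theorem 1(d), where the disk for $\gamma$ may meet the disk for $K$.*
3. *$B^4_n$ becomes standard after one connected sum with $S^2\times S^2$ if $l$ is odd, or with $\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$ if $l$ is even.*
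4. *If $l\ge0$, then $K_n$ is H-slice in $\#^{\lfloor l/4\rfloor+1}\mathbb{CP}^2$, and its Rasmussen invariant satisfies $s(K_n)\ge0$. The mirror statement holds for $l\le0$.*

The list in Theorem 1(a) cannot be enlarged, even if one asks only about knots.

**Theorem 3.** *For integers $l$ and $n$, the following are equivalent.*

*(i) $n=0$, or $l=\pm1$, or $l=0$ and $n$ is even.*

*(ii) $(X^\circ)_n\cong X^\circ$ for every closed simply connected $X$ and every $l$-annulus $A\subset X^\circ$ with boundary $L_l$.*

*(iii) For all such $X$ and $A$, if $K$ bounds a disk that lies in, and is null-homologous in, $(X^\circ\setminus A,\ \partial X^\circ\setminus\partial A)$, then $K_n$ is H-slice in $X$.*

*For every $|l|\ge2$ and $n\neq0$, there is a counterexample to (iii) in which $K_n$ is a trefoil and $(X^\circ)_n\cup B^4$ is homeomorphic to $X$.*

Finally we allow arbitrary boundary links. In [P, Theorem 6.1] it is assumed that $B^4_n$ is homeomorphic to $B^4$, and the conclusion is exotic sliceness.

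**Theorem 4.** *Let $A\subset B^4$ be any annulus such that $\partial B^4_n\cong S^3$, and let $K$ bound a disk disjoint from $A$. Then $B^4_n$ is homeomorphic to $B^4$. Moreover, $K_n$ is smoothly slice in each of these cases:*

*(a) $\partial A$ is concordant to a Hopf link;*

*(b) $\partial A$ is a slice link and $n$ is even;*

*(c) $|l|=|n|=1$, and the component of $\partial A$ with surgery coefficient $0$ is slice.*

*If the component in (c) is unknotted, then $B^4_n\cong B^4$.*

Park observed that any two slice knots are related by two annulus modifications of $B^4$, provided the smooth 4-dimensional Poincaré conjecture holds. The annuli he uses [P, §6] have $l=n=1$ and $\eta_2$ unknotted. So Theorem 4 makes that statement unconditional.

### Methods and limits

The proofs close $A$ up to a torus whose compressing disk lies in a collar, and is therefore independent of $A$. We then use Gompf's fishtail lemma [Go], Iwase's relation between torus surgery and Gluck twists [I], and Norman's tubing trick [No]. The fishtail lemma was applied to particular annulus twists in [AT, Na]. Related stabilization results for torus surgeries are in [BS]. The obstruction used in Theorem 3 is due to Manolescu, Marengon and Piccirillo [MMP].

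For pairs $(l,n)$ outside the list (i), I do not decide whether Park's knots are always smoothly slice in $B^4$. For $l=0$ and $n$ odd, standardness of all the balls $B^4_n$ is equivalent to standardness of all Gluck twists of $S^4$ (Remark 8). For every remaining pair, Theorem 3 shows that a proof of standardness must use something special about the ambient manifold. The counterexamples in Theorem 3 use homologically essential annuli.

## 2. Closing the annulus to a torus

Let $T\subset\operatorname{int}M$ be a torus with $\nu T=S^1\times S^1\times D^2$ and coordinates $(x,y,z)$. Let $M(T,n)$ be the result of regluing $\nu T$ by $\psi^n$.

A *compressing disk* is an embedded disk $\Delta$ in the exterior of $T$ with boundary $c=S^1\times\{1\}\times\{1\}$. Its neighbourhood is a 2-handle attached to $\nu T$. The *twisting* of $\Delta$ is the framing of this handle relative to the product framing of $c$ in $\partial\nu T$.

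**Lemma 5.** *Let $A\subset M$ be an $l$-annulus. There is a torus $T\subset\operatorname{int}M$, with a compressing disk of twisting $-l$, such that $M_n\cong M(T,n)$ for all $n$.*

*Proof.* Put $Y=\partial M$. Attach the collar $C=Y\times[0,1]$ along $Y\times0$, and work in $M\cup C\cong M$.

Write $\nu F=S^1\times D^2$ so that $F=S^1\times\alpha_0$ for an arc $\alpha_0\subset\operatorname{int}D^2$. Push the interior of $\alpha_0$ upward to obtain a proper arc $\alpha\subset D^2\times[0,\frac14]$ with one maximum. The arcs $\alpha$ and $\alpha_0$ cobound a half-disk. Set
$$A'=S^1\times\alpha,\qquad T=A\cup A'.$$
Frame $\alpha$ so that the half-disk leaves it in the direction $z=-1$. This induces the $F$-framing on $\partial A'$, so it combines with the framing of $A$ to frame $T$. Thus
$$(M\cup C)(T,n)=M_n\cup C_n,$$
where $C_n$ is the modification of $C$ along $A'$.

The Pontryagin–Thom construction on the half-disk gives a map
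$$g:(D^2\times[0,1])\setminus\alpha\longrightarrow S^1$$
that equals $z/|z|$ on $\nu\alpha\setminus\alpha$ and equals $1$ outside a neighbourhood of the half-disk. Define $\Phi:C_n\to C$ by
$$\Phi(x,p)=(x\,g(p)^{-n},\,p)$$
on the exterior of $A'$ in $\nu F\times[0,1]$. Define it to be the identity elsewhere, including on the reglued copy of $\nu A'$.

A boundary point $(x,y,z)$ of that copy is glued to $(xz^n,y,z)$, which $\Phi$ sends to $(x,y,z)$. So $\Phi$ is a well-defined diffeomorphism. Hence $C_n$ is a collar, and $M_n\cup C_n\cong M_n$.

Take $c$ to be the $x$-circle of $\partial\nu T$ directly above the maximum of $\alpha$. Extend it vertically to $J\times\{\frac12\}$, and cap it with a slice disk for $J$ in $Y\times[\frac12,1)$. This is a compressing disk $\Delta$.

The framing that extends over $\Delta$ is the Seifert framing of $J$. The product framing of $c$ is the $F$-framing, which is $l$. Near $c$, the outward normal of $\nu T$ points up the collar, so the orientations of $\partial\nu T$ and $Y$ agree. The twisting is therefore $-l$. ∎

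The restriction of $\Phi$ identifies $\partial M_n$ with $Y$; this is the usual annulus twist along $F$. It is the identity on the reglued solid tori. So the core of the reglued $\nu A$ is again an $l$-annulus with the same boundary link. Modifying along it gives
$$(M_m)_n=M_{m+n}.\tag{1}$$

## 3. Torus surgery with a compressing disk

Part (a) of the next lemma is Gompf's [Go, Lemma 2.2]. Part (b) is essentially Iwase's [I]; see also [NS]. We include proofs.

**Lemma 6.** *Let $T$ have a compressing disk $\Delta$ of twisting $k$.*

*(a) If $k=\pm1$, then $M(T,n)\cong M$ for all $n$.*

*(b) If $k=0$, then $M(T,n)\cong M$ for even $n$. For odd $n$, it is the Gluck twist of $M$ along the sphere obtained by compressing $T$ along $\Delta$.*

*Proof.* Choose a degree one map $h:S^1\to S^1$ equal to $1$ outside a small arc around $-1$. Put $\tau(x,y,z)=(x\,h(z),y,z)$. This map is isotopic to $\psi$ and is the identity near $c$.

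Let $N=\nu T\cup\nu\Delta$. Then $\tau$ extends by the identity to a diffeomorphism of $\partial N$, and
$$M(T,n)\cong\overline{M\setminus N}\cup_{\tau^n}N.$$
Only the isotopy class of $\tau$ on $\partial N$ matters.

(a) The curve $c$ lies in the fibre $z=1$ of the projection $z:T^3\to S^1$. Surgery on it with framing $\pm1$ amounts to cutting along that fibre and regluing by a Dehn twist about $c$. In additive coordinates on $T^2=\mathbb R^2/\mathbb Z^2$, we therefore have
$$\partial N=T^2\times[0,1]\big/\,(x,y,1)\sim(x+\epsilon y,y,0),\qquad\epsilon=\pm1.$$
The maps
$$H_s(x,y,t)=(x-\epsilon st,\ y+s,\ t),\qquad 0\le s\le1,$$
respect the identification. The map $H_0$ is the identity, and $H_1(x,y,t)=(x-\epsilon t,y,t)$ is isotopic to $\tau^{-\epsilon}$. So $\tau$ is isotopic to the identity.

(b) Let $P$ be the $(y,z)$-torus minus a small open disk around $(1,1)$. Since $k=0$,
$$\partial N=(S^1\times P)\cup(D^2\times\partial P).$$
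Rotation of $x$ extends over $D^2\times\partial P$. Hence every map $u:P\to S^1$ defines a diffeomorphism $\tau_u$ of $\partial N$, which rotates the circle or disk over $p\in P$ by $u(p)$. Homotopic maps give isotopic diffeomorphisms, with no condition along $\partial P$.

We have $\tau=\tau_u$ for $u(y,z)=h(z)$. Homotope $u$ to be supported in a thin strip around the arc $\beta=P\cap\{z=1\}$. Over $\beta$ lies the sphere
$$S=(S^1\times\beta)\cup(D^2\times\partial\beta),$$
which is a parallel copy of $T$ compressed along $\Delta$. Over the strip lies $S\times[0,1]$, and $\tau_u$ now rotates $S\times\{t\}$ through the angle $2\pi t$.

Since $\pi_1SO(3)=\mathbb Z/2$, the square of this map is isotopic to the identity. This proves the claim for even $n$ and reduces odd $n$ to $n=1$.

For $n=1$, thicken $S\times[0,1]$ into $N$ to get $S\times[0,1]^2$. Regluing $N$ by $\tau_u$ is the same as regluing this copy of $S^2\times D^2$ by one full rotation along one face and the identity on the others. That is the Gluck twist. ∎

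**Lemma 7.** *Let $\Delta$ have twisting $k$, and let $G$ be an embedded sphere disjoint from $\nu T$.*

*(a) If $G$ is disjoint from $\Delta$, then $T$ has a compressing disk of twisting $k+G\cdot G$.*

*(b) If $G\cdot G=0$ and $G$ meets $\Delta$ transversely in one point, then $T$ has a compressing disk of twisting $k+2m$ for every $m\in\mathbb Z$.*

*Proof.* The twisting is the self-intersection number of the disk relative to the product framing of its boundary. For (a), tube $\Delta$ to $G$.

For (b), orient $G$ so that $\Delta\cdot G=1$. Take $|m|$ disjoint parallel copies of $G$, oriented according to the sign of $m$, and smooth their intersection points with $\Delta$. Each copy meets $\Delta$ once, so the result is an embedded disk. Its relative self-intersection is $(\Delta+mG)^2=k+2m$. ∎

### Proof of Theorem 1

Take $T$ and $\Delta$ from Lemma 5. Parts (a) and (b) follow from Lemma 6. For (b), note that compressing $T=A\cup A'$ along $\Delta$ replaces $A'$ by two parallel copies of the slice disk.

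For (c), form the connected sum with $Z$ away from $\nu T\cup\Delta$. Lemma 7(a) gives a compressing disk of twisting $-l+(l\pm1)=\pm1$ in $M\#Z$. Now apply Lemma 6(a).

For (d), let $G$ be the union of the given disk for $\gamma$, the annulus $\gamma\times[0,\frac13]$, and a meridian disk of $\nu F\times\{\frac13\}$. This sphere misses $T$ and meets $\Delta$ exactly once, on $J\times\{\frac13\}$. It has square zero because it lies in a 4-ball. By Lemma 7(b) we can arrange twisting $1$ if $l$ is odd, and twisting $0$ if $l$ is even. Lemma 6 completes the proof. ∎

**Remark 8.** Given a 2-knot $S\subset S^4$, remove a ball meeting $S$ in two parallel trivial disks. What remains of $S$ is a $0$-annulus in $B^4$ with boundary $L_0$, and the sphere of Theorem 1(b) is $S$. So for each odd $n$, the manifolds $B^4_n$ with $l=0$ are exactly the punctured Gluck twists of $S^4$.

## 4. Proofs of Theorem 4 and Corollary 2

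### Proof of Theorem 4

Write $W=B^4_n$, and let $E$ be the exterior of $A$. The group $\pi_1E$ is normally generated by $\mu$. By van Kampen's theorem,
$$\pi_1W=\pi_1E/\langle\!\langle c^n\mu\rangle\!\rangle .$$
The curve $\mu$ can be taken in $\partial W\cong S^3$, so it is trivial in $\pi_1W$. Hence $\pi_1W=1$. In particular, Park's condition on normal closures always holds.

Also $\chi(W)=\chi(B^4)=1$. So $\Sigma=W\cup B^4$ is a homotopy sphere, and $W$ is homeomorphic to $B^4$ by [F].

We use the trace embedding lemma: a knot is smoothly slice if and only if its $0$-trace embeds smoothly in $S^4$ (see [MP]). Since $K_n$ bounds a disk in $W$, its $0$-trace embeds in $\Sigma$, up to orientation. The image misses a ball, and the complement of any open coordinate ball in $\Sigma$ is diffeomorphic to $W$. So to prove that $K_n$ is smoothly slice, **it suffices to embed $W$ in $S^4$.**

*(a) and (b).* Attach to $(B^4,A)$ a copy of $S^3\times[0,1]$ containing a concordance from $\partial A$ to $L_{\pm1}$ or $L_0$. We obtain a larger 4-ball containing an $l$-annulus $A^+\supset A$.

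The first homology of each annulus complement is freely generated by the same meridian. So the preferred framing of $A^+$ restricts to that of $A$, and the modification along $A^+$ contains $W$. By Theorem 1(a), that modification is $B^4$.

*(c).* Let $\eta$ be the component with coefficient $0$. Attach a $0$-framed 2-handle to $B^4$ along the end of $\nu A$ at $\eta$. The result is the $0$-trace $Q$ of $\eta$, which embeds in $S^4$.

The union $H$ of $\nu A$ and this handle is the handle with a collar added to its attaching region. So $H\cong D^2\times D^2$, where $\partial D^2\times D^2$ is the other end of $\nu A$. The solid torus $R=D^2\times\partial D^2$ consists of $E\cap H\cong T^2\times[0,1]$ together with the surgery solid torus. Its meridian is therefore $c^n\mu$.

A collar of $R$ in $H$ is a copy of $S^1\times B^3$. It is attached to $E$ along $S^1\times(\text{annulus})$, and the core of that annulus is $c^n\mu$. This is exactly how $\nu A$ is reglued to form $W$. Hence the union of $E$ and this collar is a copy of $W$ inside $Q\subset S^4$, which proves (c).

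The rest of $H$ is a 2-handle attached to $W$. If $\eta$ is unknotted, then $Q=S^2\times D^2$, so this handle is attached along a knot in $\partial W=S^3$ with surgery $S^1\times S^2$. By Gabai's Property R theorem [Ga], it is the $0$-framed unknot. Thus
$$W\,\natural\,(S^2\times D^2)\cong S^2\times D^2.$$
The nonseparating sphere in $S^1\times S^2$ is unique up to isotopy. Attaching a 3-handle along it on both sides gives $W\cong B^4$. ∎

### Proof of Corollary 2

By §2 we have $\partial B^4_n\cong S^3$, so (1) follows from Theorem 4. Part (2) follows from Theorem 1(a) and (d).

Part (3) follows from Theorem 1(c). Indeed, the trivial $S^2$-bundle over $S^2$ has sections of every even square, and the twisted bundle has sections of every odd square.

For (4), put $q=\lfloor l/4\rfloor$. One of $l\pm1$ equals $4q$, $4q+1$ or $4q+4$. A sphere of that square in $\#^{q+1}\mathbb{CP}^2$ is obtained by tubing together conics and at most one line, taken in distinct summands. For square $0$, use a trivial sphere.

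By Theorem 1(c), $K_n$ bounds a disk in the punctured $\#^{q+1}\mathbb{CP}^2$. The disk is null-homologous because it lies in the summand $B^4_n$. Finally, a knot that is H-slice in a connected sum of copies of $\mathbb{CP}^2$ has $s\ge0$ [MMSW, §1]. ∎

## 5. Proof of Theorem 3

Theorem 1(a) gives (i)⇒(ii). The disk in (iii) is null-homologous in $(X^\circ)_n$, so (ii)⇒(iii). It remains to disprove (iii) whenever (i) fails.

We use these facts.

- **(T1)** The left-handed trefoil is not H-slice in $\mathbb{CP}^2$ [MMP, Example 2.2].
- **(T2)** Neither trefoil is H-slice in a closed spin 4-manifold (Robertello; see [MMP, Theorem 3.2]).
- **(T3)** The right-handed trefoil is not H-slice in a closed symplectic 4-manifold with $b_2^+\equiv3\pmod4$ [MMP, Theorem 1.3 and Example 2.5].

**Lemma 9.** *Let $A_0\subset X_0^\circ$ be an $l$-annulus with boundary $L_l$. Suppose that $X_0^\circ\setminus A_0$ contains a properly embedded disk $D_0$ with unknotted boundary and $[D_0]^2=1$. Define $X$ by $X^\circ=(X_0^\circ)_{-n}$. If $X$ is simply connected and the right-handed trefoil is not H-slice in $X$, then (iii) fails for $(l,n)$.*

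*Proof.* Write $\nu D_0=D^2\times D^2$. An untwisted Whitehead curve in $\partial D^2\times D^2$, with either clasp, is unknotted in $\partial(D^2\times D^2)$. So it bounds a disk $D\subset\nu D_0$. It has winding number zero, so $D$ is null-homologous in $(\nu D_0,\ \partial D^2\times D^2)$.

In $\partial X_0^\circ$, this curve is a $(\pm1)$-twisted double of the unknot. Choose the clasp that makes it a trefoil. The union of $\nu D_0$ and the removed ball is a punctured $\mathbb{CP}^2$, so by (T1) the trefoil is right-handed.

Let $K\subset\partial X^\circ$ be the image of this trefoil, and let $A\subset X^\circ$ be the core of the reglued $\nu A_0$. Then $K$, $D$ and $A$ satisfy the hypothesis of (iii). By (1), $K_n$ is the right-handed trefoil, which is not H-slice in $X$. ∎

### The case $l=0$, $n$ odd

Let $X_0=\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$, with a fibre sphere $S$ and a section of square $1$. Take a small ball around their intersection point. Push a finger of $S$ into the ball, away from the section, so that $S$ meets the ball in two parallel trivial disks.

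Remove the ball. Let $A_0$ and $D_0$ be what remains of $S$ and of the section. By Theorem 1(b), $X$ is the Gluck twist of $X_0$ along a fibre, which is $S^2\times S^2$. Lemma 9 and (T2) apply.

### The case $|l|\ge2$, $n\ne0$

Reversing orientation replaces $(l,n)$ by $(-l,-n)$, so assume $l\ge2$. We use the following standard facts about the elliptic K3 surface $E(2)$ [GS, Chapters 3, 8 and 10].

- It has a Lefschetz fibration with a section of square $-2$. The vanishing cycles alternate between two curves $a,b$ that meet once.
- The thimbles can be taken disjoint from the section, and each has framing $-1$ relative to the fibre.
- A logarithmic transform of multiplicity $p\ge1$ on a regular fibre, in any direction, gives a manifold diffeomorphic to the Kähler surface $E(2)_p$, which has $b_2^+=3$.

**Step 1: the manifolds.** Blow up $E(2)$ at $l-2$ points of the section and at one further point, away from all the thimbles and the regular fibre used below. The section now has square $-l$.

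Let $V$ be the exterior of a regular fibre. It is simply connected, because the vanishing cycles generate the fundamental group of the fibre. Give $\partial V=T^3$ coordinates $(x,y,z)$ such that $x$ is the base circle, $b$ is the $y$-circle, $a$ is the $z$-circle, and the section lies at $(y,z)=(1,1)$. Set
$$X_0=V\cup(S^1\times S^1\times D^2),\qquad T=S^1\times S^1\times0,\qquad X_m=X_0(T,m).$$
The part $\Delta$ of the section in $V$ is a compressing disk for $T$ of twisting $-l$.

The meridian of the reglued torus in $X_m$ winds $m$ times around the base circle. So for $m\neq0$,
$$X_m\cong E(2)_{|m|}\ \#\ (l-1)\overline{\mathbb{CP}}{}^2,$$
which is symplectic with $b_2^+=3$.

All the $X_m$, including $X_0$, are simply connected because $V$ is. They have the same Euler characteristic and signature, and their intersection forms are odd and indefinite. By [F] they are homeomorphic.

**Step 2: the annulus.** Split the $y$-circle into arcs $I$ and $I'$, with $1\in\operatorname{int}I$. Put
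$$B=(S^1\times I\times D^2)\cup\nu\Delta.$$
This is $S^1\times B^3$ with a 2-handle attached along $S^1\times\{\mathrm{pt}\}$, so it is a 4-ball. Let $X_0^\circ=X_0\setminus\operatorname{int}B$, and let $A_0=S^1\times I'\times0$ with the product framing.

The link $\partial A_0$ bounds $F=S^1\times\alpha_0$, where $\alpha_0$ is an arc in $\partial(I\times D^2)$ that joins the two points of $\partial I\times0$ and misses the attaching region. The annulus $F$ induces the product framing.

Cancelling the handle of $B$ turns $F$ into an unknotted annulus with $-l$ full twists in $\partial B$. Since $\partial X_0^\circ=-\partial B$, the annulus $A_0$ is an $l$-annulus with boundary $L_l$.

The surgery on $T$ restricts to the modification of $X_0^\circ$ along $A_0$. It turns $B$ into another copy of $S^1\times B^3$ with a cancelling 2-handle. Therefore
$$(X_0^\circ)_{-n}\cong X_m^\circ\quad\text{with }|m|=|n|.\tag{2}$$

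**Step 3: two thimbles.** Hurwitz moves transform the sequence of vanishing cycles $(b,a,b)$ into $(a,b,a)$. They therefore transform
$$(b,a,b,\ a,\ b,a,b)\quad\text{into}\quad(a,b,a,\ a,\ a,b,a),$$
which contains $(b,a,a,a,b)$. Move the last $b$ past the three copies of $a$. We obtain disjoint thimbles $\Theta_0,\Theta_1\subset V\setminus\nu\Delta$. Their boundaries $v_0,v_1$ lie in distinct fibres $x=x_0$ and $x=x_1$, and represent $b$ and $b\pm3a$.

A nonseparating simple closed curve in a once-punctured torus is determined up to isotopy by its homology class. So, keeping away from the section, we may take $v_i$ to be a graph $z=f_i(y)$. Here $f_0\equiv-1$, while $f_1$ has degree $\pm3$ and equals $-1$ on $I'$.

For each of the two arcs $\omega$ of the $x$-circle joining $x_0$ to $x_1$, put
$$D_\omega=\Theta_0\ \cup\ (\omega\times I'\times\{-1\})\ \cup\ \Theta_1 .$$
This consists of two disks joined by a band. After smoothing corners, it is a properly embedded disk in $X_0^\circ\setminus A_0$.

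Its boundary lies in the 3-ball $\omega\times\delta\subset\partial B$, where $\delta$ is the sphere $\partial(I\times D^2)$ minus a small disk around $(1,1)$. That boundary consists of one embedded arc in each end disk of $\omega\times\delta$ and two vertical arcs. So it is unknotted.

**Step 4: the self-intersection.** Enlarge $\omega$ slightly to an arc $\omega'$. Consider
$$(\omega'\times S^1\times D^2)\cup\nu\Theta_0\cup\nu\Theta_1 .$$
This is $S^1\times B^3$, with circle coordinate $y$ and $B^3=\omega'\times D^2$, together with two 2-handles. Its second homology is generated by the union of $\Theta_0$, $\Theta_1$ and the straight-line annulus from $v_0$ to $v_1$. That cycle agrees with $D_\omega$ outside $B$, so it represents $[D_\omega]$.

View $v_0\cup v_1$ as a closed 2-braid in $S^1\times\partial B^3$. The fibre framing of each strand is given by the vector $\partial_x$. The strand $v_0$ is constant, so its handle has framing $-1$ relative to the product framing.

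The strand $v_1$ runs three times around the circle $\{x_1\}\times\partial D^2$. Slide it, away from $v_0$, to the centre of the adjacent end disk of $\omega'\times D^2$. It becomes a constant strand, and $\partial_x$ becomes a radial vector that rotates three times. So its handle has framing $-1+3\epsilon_\omega$ relative to the product framing, where $\epsilon_\omega=\pm1$.

For two constant strands, the square of the difference class is the sum of the framings. Hence
$$[D_\omega]^2=-2+3\epsilon_\omega .$$

With respect to the orientation of the $x$-circle, $x_1$ is the initial point of one arc $\omega$ and the terminal point of the other. The two end disks used therefore have opposite boundary orientations, while $f_1$ is the same in both cases. So the two arcs give opposite signs $\epsilon_\omega$, and one of them gives $[D_\omega]^2=1$.

Take that disk as $D_0$. By (2), Step 1 and (T3), Lemma 9 applies, and (iii) fails. In this example $K_n$ is a trefoil, and $(X^\circ)_n\cup B^4=X_0$ is homeomorphic to $X$. ∎
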